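\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\lv}{{\mathbf l}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{The possible growth rates of primitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set of positive integers primitive when none of its members divides another. Martin and Pomerance showed that a sufficiently regular function $F$ with $\int_2^\infty (F(t)/t^2\log t)\,dt<\infty$ is the order of magnitude of the counting function of a primitive set. We give a necessary and sufficient condition, valid whenever $F(x)/x$ has constant order of magnitude on each interval $[x,x^2]$: an explicit numerical recursion, in which no primes appear, must never halt. Under a further mild assumption the counting function can be made asymptotic to $F$. The same recursion determines, with no regularity hypothesis, how fast the reciprocal sum of a primitive set can grow.
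\end{abstract}

\maketitle

\section{Introduction}

A set $\S$ of positive integers is called {\em primitive} when none of its members divides another. Write $S(x)$ for the number of members of $\S$ in $[1,x]$, and $\log_\ell$ for the $\ell$-fold iterate of $\max\{1,\log x\}$. Two restrictions on the growth of a primitive set date from 1935. Erd\H os~\cite{Er} proved that $\sum_{a\in\S,\,a>1}1/(a\log a)$ converges, or equivalently that $F=S$ satisfies
\begin{equation}\label{erdos}
\int_2^\infty\frac{F(t)}{t^2\log t}\,dt<\infty,
\end{equation}
and Behrend~\cite{Beh} proved that
\begin{equation}\label{behrend}
\sum_{a\in\S,\ a\le x}\frac1a\ll\frac{\log x}{\sqrt{\log_2x}}.
\end{equation}
Erd\H os, S\'ark\"ozy, and Szemer\'edi~\cite{ESS} later showed that for fixed $\S$ the sum in \eqref{behrend} is $o(\log x/\sqrt{\log_2x})$. Sharp upper bounds for the sum of Erd\H os were found recently by Lichtman~\cite{Li} and by Alexeev et al.~\cite{Al}.

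In the opposite direction, Martin and Pomerance~\cite{MP}, improving on Ahlswede, Khachatrian, and S\'ark\"ozy~\cite{AKS}, constructed a primitive set with $S(x)\asymp F(x)$ whenever \eqref{erdos} holds and
\begin{equation}\label{mp}
F(x)=\frac{x}{\log_2x\cdot\log_3x\cdot L(\log_2x)},\qquad L\text{ positive and increasing},\quad L(2t)\sim L(t).
\end{equation}
(See \cite{GKMZ} for a function field version.) As they explain, this bears on a problem of Erd\H os: given $b_1<b_2<\cdots$, when is there a primitive sequence $a_1<a_2<\cdots$ with $a_n\ll b_n$?

Here we determine the possible counting functions within a much wider class, in which the classical restrictions no longer suffice. The answer is given by a recursion. Let $f(1),f(2),\dots$ be positive numbers. Start with $v_0(0)=1$ and $v_0(k)=0$ for integers $k\ne0$, and for $m\ge1$ put
\begin{equation}\label{rec}
\begin{gathered}
u_m(k)=\frac1e\sum_{j\ge0}\frac{v_{m-1}(k-j)}{j!},\qquad
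\beta_m=\max\{k\colon u_m(k)\ge f(m)\},\\
v_m(k)=\begin{cases}u_m(k),&\text{if }k<\beta_m,\\0,&\text{if }k\ge\beta_m.\end{cases}
\end{gathered}
\end{equation}
The recursion {\em halts} at step $m$ if $u_m(k)<f(m)$ for every $k$. We call $f$ {\em admissible} if, for some $\ep>0$, the recursion for $\ep f$ never halts. Throughout, $x_m=\exp(e^m)$.

\begin{theorem}\label{main}
Let $F$ be a positive function such that
\begin{equation}\label{reg}
F(y)/y\asymp F(x)/x\qquad(2\le x\le y\le x^2).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some primitive set has $S(x)\gg F(x)$ for all large $x$.
\item[(b)] Some primitive set has $S(x)\asymp F(x)$ for all large $x$.
\item[(c)] The sequence $F(x_m)/x_m$ is admissible.
\end{enumerate}
If in addition
\begin{equation}\label{smooth}
F\text{ is nondecreasing and unbounded, and }F(y)\sim F(x)\text{ whenever }y\sim x\to\infty,
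\end{equation}
then these statements are equivalent to the existence of a primitive set with $S(x)\sim F(x)$.
\end{theorem}

This settles the problem of Erd\H os for every sequence $\{b_n\}$ whose counting function satisfies \eqref{reg} for large $x$. The proof shows that for such a sequence, if $a_n\ll b_n$ is possible then so is $a_n\sim b_n$. When size is measured by the reciprocal sum, as in \eqref{behrend}, no hypothesis like \eqref{reg} is needed.

\begin{theorem}\label{recip}
Let $\Phi$ be any positive nondecreasing function on $[2,\infty)$. There is a primitive set $\S$ with
\[
\sum_{a\in\S,\ a\le x}\frac1a\gg\Phi(x)
\]
for all large $x$ if and only if the sequence $e^{-m}\Phi(x_m)$ is admissible. In that case $\S$ can be chosen so that the ratio of the left side to the right side tends to infinity.
\end{theorem}

Our other two results make the criterion easier to apply. The first identifies the amount of regularity under which \eqref{erdos} is the only restriction.

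\begin{theorem}\label{integral}
Let $F$ be a positive function satisfying \eqref{smooth}, and suppose that
\begin{equation}\label{root}
F(y)/y\ll F(x)/x\quad\text{whenever}\quad 2\le x\le y\ \text{ and }\ \log_2y\le\log_2x+\sqrt{\log_2x}.
\end{equation}
Then some primitive set has $S(x)\sim F(x)$ if and only if \eqref{erdos} holds. This becomes false if $\sqrt{\log_2x}$ is replaced by $\psi(\log_2x)$, for any nondecreasing $\psi$ with $1\le\psi(t)=o(\sqrt t)$.
\end{theorem}

The hypotheses hold for every unbounded nondecreasing $F$ with $F(x)/x$ nonincreasing. Each function \eqref{mp} is asymptotic to such an $F$, obtained by integrating the slowly varying factor of $x$ in \eqref{mp}. So we recover the theorem of Martin and Pomerance with $\sim$ in place of $\asymp$.

Call a positive sequence {\em tame} if $f(m+1)\gg f(m)$. The sequences in Theorems~\ref{main} and~\ref{recip} are tame.

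\begin{theorem}\label{series}
Let $f$ be tame. Let the suprema below run over all finite sequences of integers $0=m_0<m_1<m_2<\cdots$, and put $h_i=m_i-m_{i-1}$. Then
\[
\sup\sum_{i\ge1}f(m_i)\sqrt{h_i\log_2h_i}<\infty
\ \Longrightarrow\ f\text{ is admissible}\ \Longrightarrow\
\sup\sum_{i\ge1}f(m_i)\sqrt{\frac{h_i}{\log_2m_i}}<\infty.
\]
\end{theorem}

Thus a series test locates the threshold in Theorems~\ref{main} and~\ref{recip} to within a factor $\log_4x$. For example,
\[
f(m)=\max_{k\ge1}k^{-2\sigma}e^{-|m-k^2|}
\]
is consistent with \eqref{erdos}, and with the refinement of \eqref{behrend} in \cite{ESS}, for every $\sigma>1/2$. However, it is admissible exactly when $\sigma>3/4$. Indeed, for $\sigma\le3/4$ the choice $m_i=i^2$ makes the second supremum infinite, while by Cauchy's inequality the terms with $M<m_i\le2M$ contribute $O(M^{3/4-\sigma}\sqrt{\log_2M})$ to the first.

The proofs model the number of prime factors of an integer up to $x_m$ by a Poisson random walk. The main point is that one kind of primitive set is as large as any other, up to a constant and at all scales simultaneously. It consists roughly of the integers whose walk ends on first reaching a barrier, and \eqref{rec} computes a best barrier. This is analogous to the description of the level sizes of Sperner families by Clements~\cite{Cl} and by Daykin, Godfrey, and Hilton~\cite{DGH}.

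We do not characterize the counting functions for which $S(x)/x$ changes its order of magnitude inside intervals $[x,x^2]$, as it does in the example of Besicovitch~\cite{Bes}. For these, Theorem~\ref{recip} gives a necessary condition and Lemma~\ref{thin} a sufficient one. It would be interesting to know whether some recursion like \eqref{rec} covers them too.

\section{Constructing antichains from a random walk}\label{walk}

Let $X_1,X_2,\dots$ be independent Poisson variables of mean $1$. Put $w(j)=\P(X_1=j)$ and $W_m=X_1+\dots+X_m$. We freely use standard facts about the Poisson law, for instance that $m$ is a median and a mode of $W_m$, and that $\P(W_m=k)\ll m^{-1/2}$.

Let $\N_0=\{0,1,2,\dots\}$. For $\kk\in\N_0^n$ and $\lv\in\N_0^m$, write $\kk\preceq\lv$ if $n\le m$ and $k_i\le l_i$ for all $i\le n$. A {\em system} consists of a random label $\xi$, independent of the $X_i$, and sets $\A_m(\xi)\subset\N_0^m$ for $m\ge1$, such that $\bigcup_m\A_m(\xi)$ is an antichain under $\preceq$ for each value of $\xi$. (All sets are understood to be measurable.) The {\em profile} of the system is the sequence
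\[
\alpha(m)=\P\big((X_1,\dots,X_m)\in\A_m(\xi)\big).
\]
A nonnegative sequence $f$ is {\em attainable} if there is a profile $\alpha$ with $f(m)\ll\alpha(m)$ for all large $m$.

A countable convex combination of profiles is a profile, since the label can select a system at random. The system $\A_m=\{(0,\dots,0,1)\}$ has a positive profile, so in the definition of attainability we may ask that $\alpha(m)>0$ and $f(m)\ll\alpha(m)$ for {\em all} $m$. Also, by making $X_1$ part of the label we see that
\begin{equation}\label{shift}
\text{if $f(m)$ is attainable, then so is $f(m+1)$.}
\end{equation}

The recursion \eqref{rec} describes a system. Put $\beta_0=1$, and let $\tau$ be the least $n$ with $W_n\ge\beta_n$ (or $\infty$ if there is none). For as long as the recursion runs,
\[
u_m(k)=\P(\tau\ge m,\ W_m=k),\qquad v_m(k)=\P(\tau>m,\ W_m=k).
\]
Write $\bar g(k)=\sum_{j\ge k}g(j)$ for any sequence $g$, and set $G_m=\P(\tau\le m)$. Then $G_0=0$ and $G_m=G_{m-1}+\bar u_m(\beta_m)$. The sets
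\[
\B_m=\{\kk\in\N_0^m\colon k_1+\dots+k_n<\beta_n\text{ for }n<m,\ \ k_1+\dots+k_m=\beta_m\}
\]
form a system, needing no label, with profile $u_m(\beta_m)\ge f(m)$. We also write $\B_m$ for the event $(X_1,\dots,X_m)\in\B_m$. Since $\P(|W_m-m|\ge2\sqrt m)\le\frac14$, for $m\ge1$ we have
\begin{equation}\label{max}
\max_k g(k)\ge\frac1{14\sqrt m}\qquad\text{if $g\in\{u_m,v_m\}$ and $\bar g(0)\ge\tfrac58$}.
\end{equation}

Our goals in this section are to show that these special systems account for every tame attainable sequence (Proposition~\ref{compare}), and that such a sequence can always be enlarged (Proposition~\ref{boost}).

Recall that a nonnegative sequence $g$ is {\em log-concave} if its support is an interval and $g(k)^2\ge g(k-1)g(k+1)$ for all $k$. Convolution and truncation preserve this property, so every $u_m$ and $v_m$ is log-concave. The first lemma shows that little is lost by using an integer barrier.

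\begin{lemma}\label{over}
Let $K\ge30$ be an integer and put $R=4K+1$. Suppose that $f(1)\ge2^{-K}$ and that $f(m+1)\ge2^{-K}f(m)$ for all $m$. Whenever $m\ge1$ and $\beta_m$ is defined, we have
\begin{gather}
\E(W_m-W_{m-s}\mid\B_m)\le4Ks\qquad(1\le s\le m),\label{mean}\\
u_m(k)\le Ru_m(k+1)\qquad(k\le\beta_m).\label{ratio}
\end{gather}
In particular, $u_m(\beta_m)\le Rf(m)$.
\end{lemma}

\begin{proof}
We prove at the same time, by induction, that $\beta_m\le\beta_{m-1}+K$. This holds for $m=1$, since $w(k)<2^{-K}$ for $k>K+1$. Assume that it holds at every step up to $m$.

Put $T_s=W_m-W_{m-s}$. The event $\B_m$ says that $T_m=\beta_m$ and that $T_s>\beta_m-\beta_{m-s}$ for $1\le s<m$. Let $\mu_1$ be the law of $(T_1,\dots,T_m)$ given $\B_m$. As $T_m$ is fixed on this event, $\mu_1$ is unchanged if the steps are given mean $2K$ instead of $1$. Let $\mu_2$ be the law of a walk $(T'_1,\dots,T'_m)$ with Poisson steps of mean $2K$, conditioned on $T'_s>Ks$ for $1\le s\le m$. By Chernoff's bound this condition fails with probability at most $\sum_{s\ge1}(2/e)^{Ks}<\frac12$, so the $\mu_2$-mean of $T'_s$ is at most $4Ks$.

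Let $T$ and $T'$ lie in the supports of $\mu_1$ and $\mu_2$. Their coordinatewise maximum $T\vee T'$ lies in the support of $\mu_2$. Their minimum $T\wedge T'$ lies in the support of $\mu_1$, because $T'_s>Ks\ge\beta_m-\beta_{m-s}$ and $T'_m\ge Km+1\ge\beta_m$. At each time, the steps of the two new paths lie between the steps of $T$ and $T'$ and have the same sum. Log-concavity of the Poisson law therefore gives
\[
\mu_1(T\wedge T')\,\mu_2(T\vee T')\ge\mu_1(T)\,\mu_2(T').
\]
By Holley's inequality~\cite{Ho}, this condition implies that the $\mu_1$-mean of any nonnegative increasing function is at most its $\mu_2$-mean. (In this generality one applies the four functions theorem~\cite{AD} on $\{0,\dots,N\}^m$ and lets $N\to\infty$.) This proves \eqref{mean}.

Raising $X_m$ by $1$ multiplies the probability of a path by $1/(X_m+1)$. So by Jensen's inequality and \eqref{mean},
\[
u_m(\beta_m+1)\ge u_m(\beta_m)\,\E\Big(\frac1{X_m+1}\Bigm|\B_m\Big)\ge\frac{u_m(\beta_m)}R,
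\]
and \eqref{ratio} follows by log-concavity. Since $u_m(\beta_m+1)<f(m)$, we get $u_m(\beta_m)\le Rf(m)$, and also $v_m(k)\le f(m)R^{\beta_m+1-k}$ for all $k$. Hence for $k>\beta_m+K$,
\[
u_{m+1}(k)\le f(m)R^{\beta_m+1-k}e^{R-1}\le f(m)(e^4/R)^K<2^{-K}f(m)\le f(m+1).
\]
Thus $\beta_{m+1}\le\beta_m+K$ if it is defined, which completes the induction.
\end{proof}

If $f$ is any fixed tame sequence and $\ep$ is small, then Lemma~\ref{over} applies to $\ep f$ with $K\ll\log(1/\ep)$. With this choice,
\begin{equation}\label{Reps}
R\ep\to0\qquad\text{as }\ep\to0.
\end{equation}

Let $g$ be a summable log-concave sequence whose support is an initial segment of $\N_0$, possibly all of it. Let $I_g$ be the function on $[0,\bar g(0)]$ that has $I_g(0)=0$ and interpolates linearly between the values $I_g(\bar g(k))=g(k)$, $k\ge0$. Its slope on $[\bar g(k+1),\bar g(k)]$ is $1-g(k+1)/g(k)$, so $I_g$ is concave, and the region
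\[
\RR(g)=\{(z,a)\colon 0\le z\le\bar g(0),\ 0\le a\le I_g(z)\}
\]
is closed and convex. If $\bar g$ is also interpolated linearly, then $I_g(\bar g(t))=\bar g(t)-\bar g(t+1)$ for real $t\ge0$. One should think of $z$ as the measure of an up-set and of $a$ as the measure of its minimal elements. The next lemma is a variant of the product theorem of Harper~\cite{Ha} and of Hsieh and Kleitman~\cite{HK}, and the monotonicity used in its proof goes back to Efron~\cite{Ef}.

\begin{lemma}\label{step}
Let $v=v_{m-1}$ and $u=u_m$. Suppose that $(z_j,a_j)\in\RR(v)$ for $j\ge0$, and that $a_j\le z_j-z_{j-1}$ for $j\ge1$. Then $\sum_{j\ge0}w(j)(z_j,a_j)\in\RR(u)$.
\end{lemma}

\begin{proof}
We may assume that $v\ne0$. Let $t_j$ be the least $t\ge0$ with $\bar v(t)=z_j$, and put $t_{-1}=\infty$ and $z_{-1}=0$. The $t_j$ are nonincreasing. Define
\[
\rho(k,j)=\min\{1,\max\{0,k+1-t_j\}\},\qquad\rho^-(k,j)=\max\{\rho(k-1,j),\rho(k,j-1)\}.
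\]
Then $\rho^-\le\rho$, and for $j\ge0$ we have $\sum_kv(k)\rho(k,j)=\bar v(t_j)=z_j$ and
\[
\sum_kv(k)\rho^-(k,j)=\bar v(\min\{t_j+1,t_{j-1}\})=\max\{z_j-I_v(z_j),z_{j-1}\}\le z_j-a_j.
\]

For $n\ge0$, let $J_n$ take the value $j$ with probability $w(j)v(n-j)/u(n)$. Since $v$ is log-concave, the likelihood ratio of $J_n$ to $J_{n-1}$ is nondecreasing, so $J_n$ stochastically dominates $J_{n-1}$. Since $w$ is log-concave, $J_{n-1}+1$ likewise dominates $J_n$. Realizing the $J_n$ as nondecreasing functions of a single uniform variable, we obtain $J_n-J_{n-1}\in\{0,1\}$. So, with $r_n=\E\rho(n-J_n,J_n)$ and $r_{-1}=0$,
\[
r_{n-1}\le\E\rho^-(n-J_n,J_n)\le r_n\le1\qquad(n\ge0).
\]
It follows that
\[
\sum_jw(j)z_j=\sum_nu(n)r_n=\sum_n(r_n-r_{n-1})\bar u(n),\qquad
\sum_jw(j)a_j\le\sum_n(r_n-r_{n-1})u(n).
\]
The right sides are the coordinates of a convex combination of $(0,0)$ and the points $(\bar u(n),u(n))$, all of which lie in $\RR(u)$.
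\end{proof}

\begin{lemma}\label{cut}
Let $f$ be as in Lemma~\ref{over}. Suppose that $u_m$ is defined and that $(z-G_{m-1},a)\in\RR(u_m)$.
\begin{enumerate}
\item[(i)] If $a\ge Rf(m)$, then $\beta_m$ is defined and $G_m\le z$.
\item[(ii)] If $\beta_m$ is defined and $a\le z-G_m$, then $(z-G_m,a)\in\RR(v_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\max u_m\ge a\ge f(m)$, so $\beta_m$ is defined, and $u_m(\beta_m)\le a$ by Lemma~\ref{over}. As $u_m(k)<u_m(\beta_m)$ for $k>\beta_m$, we have $I_{u_m}(t)<a$ for $t<\bar u_m(\beta_m)$. Hence $z-G_{m-1}\ge\bar u_m(\beta_m)$, as required.

For (ii), note that $I_{v_m}(t)=t$ for $t\le v_m(\beta_m-1)$, while $I_{v_m}(t)=I_{u_m}(t+G_m-G_{m-1})$ for larger $t$.
\end{proof}

\begin{prop}\label{compare}
A tame sequence $f$ is admissible if and only if it is attainable. In that case, given $0<\delta<1$, for all small enough $\ep$ the recursion for $\ep f$ never halts and has $G_m\le\delta$ for every $m$.
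\end{prop}

\begin{proof}
An admissible sequence is attainable by means of the sets $\B_m$. Conversely, let $f$ be attainable. Mix a suitable system with the empty one, giving the latter weight $1-\delta$. By \eqref{Reps}, when $\ep$ is small the resulting system has profile $\alpha(m)\ge R\ep f(m)$ for all $m$. We run the recursion for $\ep f$.

Let $\Omega_m$ be the space of values of $(\xi,X_1,\dots,X_m)$. Order it by comparing points with the same label coordinatewise, points with different labels being incomparable. Regard $\A_m$ as a subset of $\Omega_m$. Let $U_m\subset\Omega_m$ consist of those $(\xi,\lv)$ for which $\kk\preceq\lv$ for some $\kk\in\bigcup_{n\le m}\A_n(\xi)$. Then $\P(U_m)\le\delta$. We show by induction that $v_m$ is defined, that $G_m\le\P(U_m)$, and that
\begin{equation}\label{inv}
(\P(V)-G_m,\ \P(B))\in\RR(v_m)
\end{equation}
whenever $V\supset U_m$ is an up-set of $\Omega_m$ and $B\subset V\setminus U_m$ consists of minimal elements of $V$. This holds for $m=0$, since $\RR(v_0)=\{(z,a)\colon 0\le a\le z\le1\}$.

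Let $m\ge1$. Let $V$ be an up-set of $\Omega_m$ containing $U_{m-1}\times\N_0$, and let $B$ be a set of minimal elements of $V$ that is disjoint from $U_{m-1}\times\N_0$. The induction hypothesis applies to the sections $V_j$ and $B_j$ at $X_m=j$. Moreover $V_{j-1}\subset V_j$ and $B_j\subset V_j\setminus V_{j-1}$. So Lemma~\ref{step}, with $z_j=\P(V_j)-G_{m-1}$ and $a_j=\P(B_j)$, gives
\begin{equation}\label{invu}
(\P(V)-G_{m-1},\ \P(B))\in\RR(u_m).
\end{equation}
The antichain property allows us to take $V=U_m$ and $B=\A_m$ here. Lemma~\ref{cut}(i) then shows that $\beta_m$ is defined and that $G_m\le\P(U_m)$. Finally, if $V$ and $B$ are as in \eqref{inv}, then $\P(B)\le\P(V)-\P(U_m)\le\P(V)-G_m$, so \eqref{inv} follows from \eqref{invu} and Lemma~\ref{cut}(ii).
\end{proof}

The next result is what allows us to pass from orders of magnitude to asymptotic formulas.

\begin{prop}\label{boost}
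If $f$ is tame and attainable, then there is a tame attainable sequence $g$ with $g(m)/f(m)\to\infty$.
\end{prop}

\begin{proof}
It is enough to find, for each $C\ge1$, a profile that is at least $Cf(m)$ for all large $m$. Mixing these for $C=4^j$ with weights proportional to $2^{-j}$ gives a profile $\alpha$ with $\alpha/f\to\infty$, which we may take to be positive. Then $g(m)=f(m)\inf_{n\ge m}\alpha(n)/f(n)$ has the required properties.

By Proposition~\ref{compare} we may scale $f$ so that its recursion never halts and $G:=\lim G_m\le\frac18$. Fix $K$ and $R$ as in Lemma~\ref{over}. Let $D\ge2RC$ be large, and let $M$ be large in terms of $D$. Put $f'(m)=f(m)$ for $m\le M$ and $f'(m)=Cf(m)$ for $m>M$. Lemma~\ref{over} applies to $f'$ with the same $K$. Write $u'_m,v'_m,G'_m$ for the quantities in the recursion for $f'$; they agree with $u_m,v_m,G_m$ for $m\le M$. We show that this recursion never halts.

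First, $D$ and $M$ can be chosen so that
\begin{equation}\label{tail}
2RC\,\P(W_m=k)\le\frac1{112\sqrt m}\qquad\text{if $m\ge M$ and $\P(\tau=\infty,\ W_m\ge k)\le1/D$.}
\end{equation}
To see this, fix $n$ with $G-G_n\le1/D$. Then $\P(\tau=\infty,\,W_m\ge k)\ge\frac78\P(W_m-W_n\ge k)-1/D$, so the condition in \eqref{tail} gives $\P(W_{m-n}\ge k)\le3/D$. By the central limit theorem, if $D$ and then $M$ are large, this forces $k\ge m+224RC\sqrt m$. Since $\P(W_m=k)\le1/(k-m)$ for $k>m$, we obtain \eqref{tail}. Second, \eqref{max} and concavity show that if $h\in\{u'_m,v'_m\}$ and $\bar h(0)\ge\frac58$, then
\begin{equation}\label{bulk}
I_h(z)\ge\frac1{112\sqrt m}\qquad\big(\tfrac18\le z\le\bar h(0)-\tfrac14\big).
\end{equation}

Let $\Lambda(z)=\frac14+D(z-G_M)$, and take $M$ so large that $\Lambda(G)\le\frac38$. Define
\[
y_m(k)=\Lambda(G_{m-1}+\bar u_m(k)),\qquad z_m(k)=\Lambda(G_m+\bar v_m(k)),\qquad C_m=RC(1+1/m).
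\]
Thus $y_m(k)=\sum_jw(j)z_{m-1}(k-j)$ and $z_m(k)=y_m(\min\{k,\beta_m\})$. We prove by induction on $m\ge M$ that $v'_m$ is defined, that $G'_m\le\Lambda(G_m)$, and that
\begin{equation}\label{claimv}
(z_m(k)-G'_m,\ C_mv_m(k))\in\RR(v'_m)\qquad\text{whenever }z_m(k)\le\tfrac34.
\end{equation}
The condition in \eqref{tail} holds if $m\ge M$ and $z_m(k)\le\frac34$, and also if $m>M$ and $y_m(k)\le\frac34$. Since $G'_M\le\frac18$ and $z_M(k)\ge\frac14$, the case $m=M$ follows from \eqref{tail} and \eqref{bulk}.

Let $m>M$. We first show that
\begin{equation}\label{claimu}
(y_m(k)-G'_{m-1},\ C_mu_m(k))\in\RR(u'_m)\qquad\text{whenever }y_m(k)\le\tfrac34.
\end{equation}
Fix such a $k$. The numbers $y$ with $(y-G'_{m-1},C_mu_m(k))\in\RR(u'_m)$ form an interval. As $G'_{m-1}\le\frac38$, this interval contains $[\frac12,\frac34]$, by \eqref{tail} and \eqref{bulk}. So we may assume that $y_m(k)<\frac12$, and it suffices to find some $y\le y_m(k)$ in the interval.

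Let $\kappa$ be the least integer with $z_{m-1}(\kappa)\le\frac34$; it exists because $z_{m-1}$ decreases from $\Lambda(1)>\frac34$ to $\Lambda(G_{m-1})\le\frac38$. Apply Lemma~\ref{step} to $v'_{m-1}$, taking as the $j$th point
\[
\begin{cases}
(z_{m-1}(k-j)-G'_{m-1},\ C_{m-1}v_{m-1}(k-j)),&\text{if }k-j\ge\kappa,\\
(z_{m-1}(\kappa)-G'_{m-1},\ 0),&\text{if }k-j<\kappa.
\end{cases}
\]
The hypotheses hold by \eqref{claimv} for $m-1$, and because $z_{m-1}(i)-z_{m-1}(i+1)=Dv_{m-1}(i)$ with $D\ge C_{m-1}$. We obtain a number $y\le y_m(k)$ with
\[
I_{u'_m}(y-G'_{m-1})\ge C_{m-1}\sum_{i\ge\kappa}t_i,\qquad\text{where }t_i=w(k-i)v_{m-1}(i).
\]
Now $\sum_it_i=u_m(k)$ and $C_m=C_{m-1}(1-m^{-2})$. So it remains to show that $\sum_{i<\kappa}t_i\le m^{-2}u_m(k)$.

We have $z_{m-1}(k)\le y_m(k)<\frac12$ and $z_{m-1}(\kappa-1)>\frac34$, whence $\sum_{\kappa-1\le i<k}v_{m-1}(i)\ge1/(4D)$. The terms of this sum are $O(m^{-1/2})$ and vanish for $i\ge\beta_{m-1}$. Thus $\min\{k,\beta_{m-1}\}\ge\kappa+2N$ for an integer $N\gg\sqrt m/D$. For $i\le\kappa+N$, inequality \eqref{ratio} now gives $t_{i-1}\le Rt_i/N\le t_i/2$. Therefore $\sum_{i<\kappa}t_i\le2^{-N}t_{\kappa+N}\le m^{-2}u_m(k)$, as $M$ is large. This proves \eqref{claimu}.

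Take $k=\beta_m$ in \eqref{claimu}. Here $y_m(k)=\Lambda(G_m)$ and $C_mu_m(k)\ge Rf'(m)$, so by Lemma~\ref{cut}(i) the sequence $v'_m$ is defined and $G'_m\le\Lambda(G_m)$. For $k<\beta_m$ we then have $z_m(k)-G'_m\ge D\bar v_m(k)\ge C_mv_m(k)$, so \eqref{claimv} follows from \eqref{claimu} and Lemma~\ref{cut}(ii). For $k\ge\beta_m$ it says only that $G'_m\le\Lambda(G_m)\le1$. The induction is complete.
\end{proof}

\section{Passing between antichains and primitive sets}

The first result of this section refines the density argument of Erd\H os~\cite{Er}. It uses the familiar Poisson process on the prime powers (see, for example, \cite{Ar}).

\begin{prop}\label{down}
If $\S$ is primitive, then the sequence $e^{-m}\sum_{a\in\S,\,a\le x_m}1/a$ is attainable.
\end{prop}

\begin{proof}
Cut $(0,\infty)$ into consecutive intervals of length $-\log(1-1/p)$, one for each prime $p$ in increasing order. Cut the interval for $p$ into pieces of length $1/(jp^j)$, $j\ge1$, and put $q(t)=p^j$ on the $j$th piece. The primes up to $y$ occupy an interval of length $t(y)=\log\log y+O(1)$, so there is an integer $c\ge0$ with $t(x_m)\le m+c$ for all $m$.

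Let the label $\xi$ be an array of independent variables $\xi_{i,r}$ ($i,r\ge1$), with $\xi_{i,r}$ uniform on $(i-1,i]$. For $\kk\in\N_0^n$ put $N(\kk)=\prod_{i\le n}\prod_{r\le k_i}q(\xi_{i,r})$. Let $\A_1$ be empty, and let
\[
\A_{n+1}(\xi)=\{(\kk,1)\colon\kk\in\N_0^n,\ N(\kk)\in\S\}.
\]
If $(\kk,1)\preceq(\lv,1)$ and these vectors differ, then $N(\kk)$ is a proper divisor of $N(\lv)$. So we have defined a system.

The points $\xi_{i,r}$ with $r\le X_i$ form a Poisson process of intensity $1$. In the product of $q$ over those points lying in $(0,t(y))$, the exponents of the primes $p\le y$ are independent, with generating functions
\[
\exp\Big(\sum_{j\ge1}\frac{z^j-1}{jp^j}\Big)=\frac{1-1/p}{1-z/p}.
\]
Hence this product equals a given integer $a\le y$ with probability $e^{-t(y)}/a$. Take $y=x_m$, and ask also that there be no points between $t(x_m)$ and $m+c$. We find that $N(X_1,\dots,X_{m+c})=a$ with probability at least $e^{-m-c}/a$, for each $a\le x_m$. Thus
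\[
\alpha(m+c+1)\ge e^{-m-c-1}\sum_{a\in\S,\ a\le x_m}\frac1a,
\]
and the result follows from \eqref{shift}.
\end{proof}

\begin{prop}\label{up}
If $f$ is tame and attainable, then there is a primitive set $\S$ such that, for each fixed $\eta\in(0,1)$,
\[
\frac{S(x)-S((1-\eta)x)}{xf(\lceil\log_2x\rceil)}\to\infty\qquad(x\to\infty).
\]
\end{prop}

\begin{proof}
By Propositions~\ref{boost} and~\ref{compare} there is a tame sequence $g$, with $g/f\to\infty$, whose recursion never halts. Let $K$, $\beta_m$, and $\B_m$ belong to this recursion. By \eqref{mean}, the mean of $\sum_{i\le m}X_ie^{i-m}$ given $\B_m$ is at most $\sum_{s\ge1}4Kse^{1-s}\le11K$. So the set
\[
\B_m^*=\Big\{\kk\in\B_m\colon\sum_{i\le m}k_ie^i\le22Ke^m\Big\}
\]
has probability at least $g(m)/2$.

Let $c$ be a large integer and $p_c$ the $c$th prime. Divide the primes into consecutive blocks $P_1,P_2,\dots$, where each of the first $c$ blocks is a single prime, and each later block is as short as possible subject to $\sum_{p\in P_i}1/p\ge1$. Let $y_i=\max P_i$. For $i>c$ the reciprocal sum of $P_i$ is at most $1+1/y_i$. Mertens' theorem shows first that $\sum_{i>c}1/y_i\ll1$, and then that
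\[
\log y_i\ll e^{i-c}\log p_c\qquad(i>c),
\]
with absolute constants.

Let $\D_m$ be the set of integers $d$, composed of primes up to $y_m$, for which $(k_1,\dots,k_m)\in\B_m^*$, where $k_i$ is the number of prime factors of $d$ in $P_i$ counted with multiplicity. For $m>c$ and $d\in\D_m$ we have
\[
\log d\le\beta_c\log p_c+O(Ke^{m-c}\log p_c).
\]
So we can fix $c$, and then $m_0>c$, such that $d\le x_{m-3}$ and $y_m\le x_{m-3}$ whenever $m\ge m_0$ and $d\in\D_m$.

The products of $k$ primes from $P_i$ have reciprocal sum at least $1/k!$ if $i>c$, by the multinomial theorem. If $P_i=\{p\}$, this sum is $p^{-k}\ge e^{-p}/k!$. Consequently
\begin{equation}\label{dsum}
\sum_{d\in\D_m}\frac1d\gg\sum_{\kk\in\B_m^*}\prod_{i\le m}\frac1{k_i!}\ge\frac{e^mg(m)}2.
\end{equation}

Define
\[
\S_m=\{dp\colon d\in\D_m,\ p\text{ prime},\ x_{m-2}<dp\le x_{m-1}\},\qquad\S=\bigcup_{m\ge m_0}\S_m.
\]
Here $p>x_{m-2}/x_{m-3}>y_m$, so the representation $dp$ is unique. Suppose that $dp\in\S_n$ divides $d'p'\in\S_m$. Then $n\le m$, so $p'$ does not divide $d$, and hence $d\mid d'$. Since the sets $\B_m$ form a system, $d$ and $d'$ have the same vector $\kk$. It follows that $d=d'$ and $p=p'$. Thus $\S$ is primitive.

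Let $x$ be large and $n=\lceil\log_2x\rceil$. At least half of the interval $((1-\eta)x,x]$ lies in $(x_{m-2},x_{m-1}]$ for one of $m=n$ and $m=n+1$. For this $m$, the prime number theorem and \eqref{dsum} give
\[
S(x)-S((1-\eta)x)\gg\frac{\eta x}{\log x}\sum_{d\in\D_m}\frac1d\gg\eta xg(m)\gg\eta xg(n).
\]
Since $g/f\to\infty$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{recip}}

\begin{lemma}\label{thin}
Let $F$ be nonnegative and nondecreasing. Suppose that $F(x)\ll xf(\lceil\log_2x\rceil)$ for large $x$, where $f$ is tame and attainable. Then there is a primitive set $\S$ such that, for each fixed $\eta\in(0,1)$ and all large $x$,
\[
\lfloor F((1-\eta)x)\rfloor\le S(x)\le F(x).
\]
In particular, $S(x)\sim F(x)$ if \eqref{smooth} holds.
\end{lemma}

\begin{proof}
Go through the set of Proposition~\ref{up} in increasing order, and keep an element $a$ if the number of elements kept, including $a$, would be at most $F(a)$. The kept elements form a primitive set with $S(x)\le F(x)$. For large $x$ the original set has more than $F(x)$ elements in $((1-\eta)x,x]$, so some $a$ in this interval is rejected. Then $S(x)\ge\lfloor F(a)\rfloor\ge\lfloor F((1-\eta)x)\rfloor$. For the last assertion, let $\eta$ tend to $0$ slowly.
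\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(m)=F(x_m)/x_m$. By \eqref{reg}, $f$ is tame and $F(x)\asymp xf(\lceil\log_2x\rceil)$. Clearly (b) implies (a). If (a) holds, then for large $m$,
\[
\sum_{a\in\S,\ a\le x_m}\frac1a\ge\int_{x_{m-1}}^{x_m}\frac{S(t)}{t^2}\,dt\gg e^mf(m).
\]
So $f$ is attainable by Proposition~\ref{down}, and admissible by Proposition~\ref{compare}.

Now assume (c), so that $f$ is attainable. Iterating \eqref{reg} shows that
\[
\frac{F(t)}{F(x)}\ll\frac tx\Big(\frac{\log x}{\log t}\Big)^{A}\qquad(2\le t\le x)
\]
for some constant $A$. Hence $F(x)\to\infty$, and the nondecreasing function $F^*(x)=\sup_{2\le t\le x}F(t)$ satisfies $F^*(x/2)\asymp F^*(x)\asymp F(x)$. Lemma~\ref{thin} for $F^*$ gives (b). If \eqref{smooth} holds, the same lemma gives $S(x)\sim F(x)$.
\end{proof}

If $F$ is the counting function of a sequence $\{b_n\}$ and satisfies \eqref{reg} for large $x$, then a primitive sequence with $a_n\ll b_n$ gives (a). Lemma~\ref{thin} then yields a primitive sequence with $b_n\le a_n\le(1+o(1))b_n$, as claimed in the introduction.

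\begin{proof}[Proof of Theorem \ref{recip}]
The sequence $f(m)=e^{-m}\Phi(x_m)$ is tame, because $\Phi$ is nondecreasing. If a set $\S$ as in the theorem exists, then $f$ is admissible by Propositions~\ref{down} and~\ref{compare}.

Conversely, let $f$ be admissible. By \eqref{shift} we may apply Proposition~\ref{up} to $f(m+1)$. This gives a primitive set with $S(t)\ge\omega_ntf(n)$ for $x_{n-2}<t\le x_{n-1}$, where $\omega_n\to\infty$. For $x_{n-1}<x\le x_n$ we then have
\[
\sum_{a\in\S,\ a\le x}\frac1a\ge\int_{x_{n-2}}^{x_{n-1}}\frac{S(t)}{t^2}\,dt\gg\omega_ne^nf(n)\ge\omega_n\Phi(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{integral}}

The necessity of \eqref{erdos} is the theorem of Erd\H os. For sufficiency, write $F(x)=x\phi(\log_2x)$ for $x\ge e^e$, and put $\gamma_k=\int_{k-1}^k\phi(t)\,dt$ for $k\ge2$. Condition \eqref{erdos} says that $\sum\gamma_k<\infty$. Let the label $\xi$ take the value $k$ with probability proportional to $\gamma_k$, and let
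\[
\A_{m+1}(\xi)=\{(k_1,\dots,k_m,1)\colon k_1+\dots+k_m=\xi\}.
\]
This is a system. It is the counterpart of the construction in \cite{MP}, where a small prime factor serves as the label. By \eqref{shift}, the sequence
\[
f(m)=\sum_{k\ge2}\gamma_k\,\P(W_m=k)
\]
is attainable, and it is tame since $f(m+1)\ge f(m)/e$. If $m$ is large and $m-1<t\le m$, then \eqref{root} gives $\phi(t)\ll\gamma_k$ for all $k\in[m-\frac12\sqrt m,m-1]$. As $W_m$ lies in this range with probability $\gg1$, we get $\phi(t)\ll f(m)$. Lemma~\ref{thin} now provides the required set.

For the last assertion, choose $t_i\to\infty$ with $\psi(t_i)\le\sqrt{t_i}/i^3$, and let $F(x)=x\phi(\log_2x)$, where
\[
\phi(t)=\sum_{i\ge1}\frac i{\sqrt{t_i}}\exp\Big(-\frac{|t-t_i|}{\psi(t_i)}\Big).
\]
Then $\int\phi\le\sum2/i^2$, so \eqref{erdos} holds. The function $\log\phi$ has Lipschitz constant at most $1$, which gives \eqref{smooth}. The $i$th term of $\phi$ increases only for $t<t_i$, where $\psi(t)\le\psi(t_i)$. Hence $\phi(t')\le e\phi(t)$ for $t\le t'\le t+\psi(t)$, which is the modified form of \eqref{root}. But a set with $S(x)\gg F(x)$ has $\sum_{a\in\S,\,a\le x}1/a\gg i\log x/\sqrt{\log_2x}$ when $\log_2x=t_i$ and $i$ is large. By \eqref{behrend} it is not primitive. \qed

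\section{Proof of Theorem \ref{series}}

Both implications come from comparing $u_m(\beta_m)$ with the increments of $G$. With $m$ fixed, we write $T_s=W_m-W_{m-s}$ as before.

\begin{proof}[Proof of the first implication]
Let $\Sigma$ be the first supremum, so that $f(m)\le\Sigma/\sqrt m$. By the law of the iterated logarithm there is a constant $C_0\ge1$ such that, with $\ell(s)=C_0\sqrt{s\log_2s}$,
\begin{equation}\label{lil}
\P\big(W_s<s-\ell(s)\text{ for some }s\ge1\big)\le\tfrac14.
\end{equation}
Fix $\delta\in(0,\frac18)$ with $3\delta<(1-3\delta)\inf_{h\ge1}\P(W_h\ge h+\sqrt h)$. We run the recursion for $\ep f$ with $\ep$ small, recalling \eqref{Reps}. We show by induction that $\beta_m$ is defined, that $G_m\le\delta$, and that
\begin{equation}\label{incr}
G_m-G_{m-h}\ll R\ep f(m)\ell(h)\qquad\text{for some }h\in[1,m],
\end{equation}
with an absolute implied constant.

Assume this at all steps before $m$. By \eqref{max}, $\beta_m$ is defined. Put $d=u_m(\beta_m)$, so that $d\le R\ep f(m)\le R\ep\Sigma/\sqrt m$. Let $C$ be an absolute constant, and let $g$ be $u_m$ or some $v_n$ with $n<m$. By Chebyshev's inequality, for small $\ep$,
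\begin{equation}\label{small}
\sum_{k\colon g(k)\le Cd}g(k)\le\delta+\big(2\sqrt{m/\delta}+1\big)Cd\le2\delta.
\end{equation}
In particular $G_m\le3\delta$. Since $\P(W_m\ge\beta_m)\le G_m<\frac12$, we have $\beta_m>m$. So there is a least $h\in[1,m]$ with
\[
\beta_{m-h}\le\beta_m-h+\ell(h).
\]
Put $n=m-h$ and $k_0=\beta_m-h$. If $\tau=m-s$ with $0\le s<h$, then $W_{m-s}\ge\beta_m-s$, and so $W_m\ge\beta_m$ with conditional probability at least $\frac12$. Thus
\begin{equation}\label{flux}
G_m-G_n\le2\sum_kv_n(k)\,\P(W_h\ge\beta_m-k).
\end{equation}

Given $T_h=j$, the variables $T_s$ for $s\le h$ count how many of $j$ independent uniform points of $(0,h]$ lie in $(0,s]$. So the conditional probability that $T_s<s-\ell(s)$ for some $1\le s<h$ is nonincreasing in $j$. By \eqref{lil} and the inequality $\P(T_h\le h)\ge\frac12$, it is at most $\frac12$ for $j\ge h$. If there is no such $s$, then $W_{m-s}<\beta_{m-s}$ for $1\le s<h$ whenever $W_m=\beta_m$, by the minimality of $h$. Therefore
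\begin{equation}\label{bridge}
\sum_{k\le k_0}v_n(k)\,\P(W_h=\beta_m-k)\le2d.
\end{equation}
Since $\P(W_h\ge j)\ll\sqrt h\,\P(W_h=j)$ for $j\ge h$, the terms with $k\le k_0$ contribute $O(d\sqrt h)$ to \eqref{flux}.

As $\P(h\le W_h\le h+\sqrt h)\gg1$, inequality \eqref{bridge} also provides an integer $k_1\in[k_0-\sqrt h,k_0]$ with $v_n(k_1)\le Cd$, where $C$ is absolute. By log-concavity, $v_n(k)\le Cd$ either for all $k\le k_1$ or for all $k\ge k_1$. In the first case \eqref{small} gives $\bar v_n(k_1)\ge1-3\delta$, and so
\[
3\delta\ge G_m\ge\P(W_m\ge\beta_m)\ge(1-3\delta)\P(W_h\ge h+\sqrt h),
\]
contrary to the choice of $\delta$. So the second case holds. Since $v_n(k)=0$ for $k\ge k_0+\ell(h)$, the terms with $k>k_0$ contribute $O(d\ell(h))$ to \eqref{flux}. This proves \eqref{incr}.

Applying \eqref{incr} at $m$, then at $m-h$, and so on down to $0$, we find that $G_m\ll R\ep\Sigma$. Hence $G_m\le\delta$ if $\ep$ is small, and the induction is complete.
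\end{proof}

\begin{proof}[Proof of the second implication]
Scale $f$ so that its recursion never halts, and put $G_n=-1$ for $n<0$. Suppose that $1\le n\le m$, that $\theta\ge n^{-1/2}$, and that $j\le n(1+\theta)$. For integers $0\le i\le1/\theta$,
\[
\P(T_n=j+i)\ge(1+2\theta)^{-i}\,\P(T_n=j)\ge e^{-2}\,\P(T_n=j),
\]
so that $\P(T_n=j)\ll\theta\,\P(T_n\ge j)$. Conditioning on $X_1,\dots,X_{m-n}$, we obtain
\begin{equation}\label{hazard}
\P\big(\tau>m-n,\ W_m=\beta_m,\ T_n\le n(1+\theta)\big)\ll\theta\,(G_m-G_{m-n}).
\end{equation}

Let $m$ be large and $1\le h\le m/2$. Put $\lambda=5\sqrt{\log_2m}$ and $H=h\lceil9\log m\rceil$. We claim that
\begin{equation}\label{local}
f(m)\sqrt h\le\P(\B_m)\sqrt h\ll\lambda(G_m-G_{m-h})+\frac{G_m-G_{m-H}}{(\log m)^3}+\frac1{m^2}.
\end{equation}
If $\lambda\ge\sqrt h$, this follows from $\P(\B_m)\le G_m-G_{m-1}$. So let $\lambda<\sqrt h$, and let $\mathcal E$ be the event $T_h>h+\lambda\sqrt h$. By \eqref{hazard} with $n=h$ and $\theta=\lambda/\sqrt h$, the part of $\B_m$ outside $\mathcal E$ is covered by the first term.

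If $H>m$, then conditioning on $T_h$ and using Chernoff's bound gives
\[
\P(\B_m\cap\mathcal E)\ll m^{-1/2}\P(\mathcal E)\le m^{-1/2}e^{-\lambda^2/3},
\]
which is covered by the second term. If $H\le m$, the event $T_H>H(1+h^{-1/2})$ has probability at most $e^{-H/(3h)}\le m^{-3}$, which is covered by the third term. Given $X_1,\dots,X_{m-H}$ and any value $T_H\le H(1+h^{-1/2})$, the variable $T_h$ is binomial with mean at most $h+\sqrt h$. By Bernstein's inequality, $\mathcal E$ then has conditional probability at most $e^{-(\lambda-1)^2/5}\le(\log m)^{-3}$. Now \eqref{hazard} with $n=H$ and $\theta=h^{-1/2}$ gives the second term. This proves \eqref{local}.

The terms of the second supremum with $m_i$ bounded contribute $O(1)$. For the others, apply \eqref{local} with $m=m_i$ and $h=\min\{h_i,\lfloor m_i/2\rfloor\}\ge h_i/3$, and let $H_i$ be the corresponding value of $H$. Divide by $\lambda$ and sum over $i$. The first and third terms have bounded sums. The increments $G_t-G_{t-1}$ are nonnegative with sum at most $2$, so it remains to show, uniformly in $t\ge0$, that
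\[
\sum_{i\colon 0\le m_i-t<H_i}\frac1{(\log m_i)^3}\ll1.
\]
If $i$ occurs in this sum and $M\le m_i<M^2$, then $m_i-t<20h_i\log M$, and so
\[
m_{i-1}-t<(m_i-t)\Big(1-\frac1{20\log M}\Big).
\]
Hence there are $O((\log M)^2)$ such $i$, and they contribute $O(1/\log M)$. Summing over $M=2^{2^r}$, $r\ge0$, completes the proof.
\end{proof}

\end{document}
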